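# The superconformal index exceeds the entropy of small AdS₅ black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coefficients of the fully refined superconformal index of $\mathcal N=4$ $U(N)$ Yang–Mills theory at levels $n$ between $N$ and $N^2$. For $CN\le n\le cN^2$ we prove that some coefficient of level at most $n$ has modulus at least $\exp(c\,n^{4/3}N^{-2/3})$. On a three-parameter specialization of the index this order of growth is exact. The known supersymmetric black holes in $AdS_5\times S^5$ have entropy $O(n^{3/2}/N)$, which is parametrically smaller when $n/N^2$ is small. This disproves the large $N$ formula for the index conjectured by Choi, Jain, Kim, Krishna, Kwon, Lee, Minwalla and Patel.

## 1. Introduction

### 1.1. Background

Let $y_1,y_2,y_3,p,q$ lie in the unit disc and satisfy $y_1y_2y_3=pq$. The *superconformal index* of $\mathcal N=4$ Yang–Mills theory [KMMR, Rö] is the unitary matrix integral

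$$I_N=\int_{U(N)}\exp\Big(\sum_{k\ge1}\frac{f_k}{k}|\operatorname{tr}U^k|^2\Big)dU,\qquad 1-f_k=\frac{(1-y_1^k)(1-y_2^k)(1-y_3^k)}{(1-p^k)(1-q^k)}.$$

It is a power series with integer coefficients, where monomials are identified using $y_1y_2y_3=pq$. The *level* of a monomial is its degree when each $y_a$ has weight $2$ and $p,q$ have weight $3$. We write $D_N(n)$ for the largest modulus of a coefficient of level at most $n$.

Each coefficient is a signed count of supersymmetric states. The AdS/CFT correspondence suggests that at levels of order $N^2$ its logarithm should be the entropy of a supersymmetric black hole. The known black holes [GR, KLR] have been matched with complex saddle points and Bethe ansatz contributions to $I_N$ in [CCMM, CKKN, BM] and many later works. Most of these computations exhibit one contribution and leave open whether it dominates; see [CJ+, §1.4].

### 1.2. Small black holes

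At level $n\le N^2$ the known black holes have entropy $O(n^{3/2}/N)$. For $n\ll N^2$ this entropy was recovered from the index in [CKLL], by a saddle point analysis of the *giant graviton expansion* of [Im, GL] centered on the locus $y_1=y_2=y_3$. Individual terms of that expansion can exceed the black hole entropy, and [CKLL, BC] argue that the excess cancels in the sum.

A formula for the growth of the index at all charges of order $N^2$ was conjectured in [CJ+]. It allows a black hole to be dressed by a gas which carries charge but no macroscopic entropy. As we check in Section 6, it implies

$$\limsup_{N\to\infty}N^{-2}\log D_N(\varepsilon N^2)\le 9\,\varepsilon^{3/2}\qquad(0<\varepsilon\le 1).\tag{1.1}$$

In the other direction, Holden [Hol] has given numerical evidence, in truncations of the one-variable index, for an instability of the small black hole saddle.

### 1.3. Main results

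**Theorem 1.1.** *There are absolute constants $c,C>0$ such that, whenever $CN\le n\le cN^2$,*

$$c\,\frac{n^{4/3}}{N^{2/3}}\ \le\ \log D_N(n)\ \le\ C\,\frac{n^{5/4}}{N^{1/2}}.$$

Taking $n=\varepsilon N^2$ gives the following.

**Corollary 1.2.** *For every sufficiently small $\varepsilon>0$,*

$$\liminf_{N\to\infty}N^{-2}\log D_N(\varepsilon N^2)\ge c\,\varepsilon^{4/3}.$$

*In particular (1.1) fails for small $\varepsilon$, and so does the formula conjectured in* [CJ+].

To our knowledge, even the positivity of this limit inferior for arbitrarily small $\varepsilon$ had not been proved.

The lower bound comes from a specialization of the index, for which we find the exact order of growth. We call

$$y_1=y,\qquad y_2=s_1,\qquad y_3=s_2,\qquad p=s_1s_2/y,\qquad q=y^2\tag{1.2}$$

the *slice*. On it $I_N$ is a series in monomials $y^{d_0}s_1^{d_1}s_2^{d_2}$, whose *degree* is $d_0+d_1+d_2$. Each of the five original variables has degree $1$ or $2$. Let $D_N^{\rm sl}(n)$ be the largest modulus of a coefficient of degree at most $n$.

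**Theorem 1.3.** *There are absolute constants $c,C>0$ such that, whenever $CN\le n\le cN^2$,*

$$c\,\frac{n^{4/3}}{N^{2/3}}\ \le\ \log D^{\rm sl}_N(n)\ \le\ C\,\frac{n^{4/3}}{N^{2/3}}.$$

**Remark 1.4.** We do not close the gap between the exponents in Theorem 1.1, and we do not identify the largest coefficient. We make no claim about the one-variable index with $y_a=x^2$ and $p=q=x^3$. The growth found here comes from $y_2,y_3\to1$ with $y_1$ away from $1$, and that specialization does not reach this region.

### 1.4. Methods

We start from Murthy's determinantal expansion of $I_N$ [Mu], in the contour integral form of [LR, En]. Its residues are known to produce giant graviton indices [ELR, BL], but in general there are too many of them to estimate. On the slice, all but the first pole of one geometric progression cancel against zeros. The same device, specializing a parameter so that a progression of poles cancels and the contours can be moved, is applied to moments of periodic Schur processes in [ARV, §4]. Here it leaves one $m$-fold integral for each $m$, together with a small remainder.

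We need this integral for $m$ of order $N$, with $s_1,s_2$ at a small fixed distance of order $t$ from $1$. For fixed $m$ and $t\to0$, the variables in such integrals cluster [Hon, Ar] and a Chern–Simons matrix model appears [GHLP, AM]. Our difficulty is uniformity in $m$. The cluster integral oscillates, and taking absolute values loses a factor exponential in $m^2$. Moving a variable out of the cluster gains only a factor exponential in $m$.

We therefore keep the cancellation inside the cluster in every error term. For this we use the splitting of the interaction into two periodic parts from [CJKL]. We also free the center of mass, which makes the cluster integral a sum of determinants, and restore the constraint by Fourier inversion. This is a continuous version of the passage from shift-mixed to unshifted measures in [Bo, ARV].

The $m$-th term then has size about $|y|^{mN}e^{\pi m^2/27t^2}$. A Gaussian weight on the exponent of $y$ isolates a single $m$, which rules out cancellation between different terms. The exponent $4/3$ results from $m\asymp n/N$ and $t^3\asymp m/N$.

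### 1.5. Organization

Section 2 collects facts about the elliptic gamma function. Section 3 gives the contour integral formula and extracts its residues on the slice. Section 4 proves asymptotics for the resulting integrals, uniformly in their dimension. Section 5 proves Theorems 1.1 and 1.3. Section 6 compares them with the conjectures of [CJ+].

Throughout, $e(u)=e^{2\pi iu}$ and $\|x\|$ is the distance from $x$ to $\mathbb Z$. The letters $c,C$ denote positive absolute constants which may change between lines.

## 2. The elliptic gamma function

For a sufficiently small $t>0$ set

$$\sigma=te^{i\pi/3},\qquad \tau=te^{i\pi/6},\qquad\text{so that}\quad \sigma\tau=it^2,\quad \sigma/\tau+\tau/\sigma=\sqrt3 .$$

Define

$$\Gamma(z)=\prod_{j,k\ge0}\frac{1-e(-z+(j+1)\sigma+(k+1)\tau)}{1-e(z+j\sigma+k\tau)},\qquad \theta(z;\tau)=\prod_{j\ge0}(1-e(z+j\tau))(1-e(-z+(j+1)\tau)).$$

We abbreviate $\Gamma(z\pm u)=\Gamma(z+u)\Gamma(z-u)$. We use the standard identities

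$$\Gamma(z)\Gamma(\sigma+\tau-z)=1,\qquad 1/\Gamma(\pm u)=\theta(u;\sigma)\theta(-u;\tau),$$

and Jacobi's transformation

$$\theta(z;\tau)=\exp\Big(-\pi i\Big[\frac{z^2}{\tau}+\frac z\tau-z+\frac{\tau+\tau^{-1}}6-\frac12\Big]\Big)\,\theta\Big(\frac z\tau;-\frac1\tau\Big).\tag{2.1}$$

Since $\operatorname{Im}(\sigma/\tau)>0$, the modular formula of Felder and Varchenko [FV, Theorem 4.1], in the form [CJKL, (2.23)], reads

$$\Gamma(z)=e^{-\pi i\Omega(z)}\prod_{j,k\ge0}\frac{1-e\big(\frac{-z-1-j+(k+1)\sigma}{\tau}\big)}{1-e\big(\frac{z-j+k\sigma}{\tau}\big)}\cdot\frac{1-e\big(\frac{z-j-(k+1)\tau}{\sigma}\big)}{1-e\big(\frac{-z-1-j-k\tau}{\sigma}\big)},\tag{2.2}$$

where

$$\Omega(z)=\frac1{\sigma\tau}\Big(\frac{\xi^3}{3}-\frac{\sigma^2+\tau^2+1}{12}\,\xi\Big),\qquad \xi=z-\frac{\sigma+\tau-1}{2}.$$

Let $\mathsf B$ be the odd $1$-periodic function equal to $x^3-\frac32x^2+\frac12x$ on $[0,1]$. The next lemma is a variant of estimates of Rains [Ra] which remains valid near poles.

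**Lemma 2.1.** *Let $F(u)=\prod_i\Gamma(z_i+\epsilon_iu)^{\epsilon_i'}$ be a product of at most eight factors, with $\epsilon_i,\epsilon_i'\in\{\pm1\}$ and $|\operatorname{Im}z_i|\le2t$. For each real $x$ there is a monic polynomial $P$ of degree at most $C$, with roots within $Ct$ of $x$, such that on the disc $|u-x|<12t$ the function $PF$ is holomorphic and*

$$|P(u)F(u)|\le\exp\Big(-\frac{\pi}{3t^2}\sum_i\epsilon_i'\,\mathsf B(\operatorname{Re}z_i+\epsilon_ix)+\frac Ct\Big).$$

*Proof.* By periodicity it suffices to treat $\Gamma(z)^{\pm1}$ on a disc $|z-x_0|\le14t$ with $x_0\in[-1,0]$. There

$$-\pi i\Omega(z)=-\frac{\pi}{3t^2}\mathsf B(x_0)+O(1/t).$$

The exponentials with index $(j,k)$ in (2.2) have modulus at most $Ce^{-\pi(j/t+k)}$. After removing boundedly many factors, the product in (2.2) therefore has modulus between $1/C$ and $C$.

Each removed factor has modulus at most $C$. Since $|1-e(v)|\ge c\min(1,\operatorname{dist}(v,\mathbb Z))$, its modulus is at least $c\prod_\zeta(|z-\zeta|/t)$, where $\zeta$ runs over its boundedly many zeros within $15t$ of $x_0$. Take these zeros, for the removed factors in the denominator, as the roots of $P$. ∎

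## 3. Contour integral formula

### 3.1. The determinantal expansion

In this subsection the five variables are independent. Put

$$I_\infty=\prod_{k\ge1}\frac1{1-f_k},\qquad \gamma_k=\frac{f_k}{1-f_k},\qquad \kappa=\exp\Big(-\sum_{k\ge1}\frac{\gamma_k}{k}\Big),$$

$$K(u)=\frac1{4\sin^2\pi u}\exp\Big(\sum_{k\ge1}\frac{2\gamma_k}{k}\cos2\pi ku\Big),$$

and for $z,w\in\mathbb C^k$ let

$$\mathcal K_k(z,w)=\frac{\kappa^{2k}}{k!^2}\prod_ie(N(w_i-z_i))\,\frac{\prod_{i,l}K(w_i-z_l)}{\prod_{i<l}K(z_i-z_l)K(w_i-w_l)}.$$

Write $\mathbb T=\mathbb R/\mathbb Z$. The following is due to [Mu, LR, En]. We include the derivation to fix the normalization.

**Proposition 3.1.** *As formal power series, $I_N=I_\infty\sum_{k\ge0}G_k$, where $G_0=1$ and every monomial of $G_k$ is a product of at least $k(N+k)$ of the five variables. If $h>0$ and all five variables have modulus less than $e^{-2\pi h}$, then $G_k$ converges absolutely and*

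$$G_k=\int_{\mathbb T^k}dz\int_{(\mathbb T+ih)^k}dw\ \mathcal K_k(z,w).\tag{3.1}$$

*Proof.* Let $\chi^\lambda(\mu)$ be the characters of the symmetric groups, $z_\mu$ the centralizer orders, and $f_\mu=\prod_i f_{\mu_i}$. Schur orthogonality gives

$$I_N=\sum_{\ell(\lambda)\le N}\mathfrak m(\lambda),\qquad \mathfrak m(\lambda)=\sum_{\mu\vdash|\lambda|}\frac{f_\mu\chi^\lambda(\mu)^2}{z_\mu}.$$

As $\mathfrak m$ is invariant under transposition, we may sum over $\lambda_1\le N$ instead. By inclusion–exclusion the expansion holds with

$$I_\infty G_k=(-1)^k\sum_\lambda\mathfrak m(\lambda)\binom{\#\{i:\lambda_i-i+\frac12>N\}}{k}.$$

Only $|\lambda|\ge k(N+k)$ contributes, which proves the claim about monomials.

Let $\mathbb E$ be the formal Gaussian average with $\mathbb E\prod_r x_r^{a_r}x_r'^{\,b_r}=\prod_r\mathbf 1_{a_r=b_r}\,a_r!\,(rf_r)^{a_r}$. Then $\mathfrak m(\lambda)=\mathbb E[s_\lambda(x)s_\lambda(x')]$, where $x_r,x_r'$ are the values of the power sums. The weights $s_\lambda(x)s_\lambda(x')$ have total mass $\exp(\sum_r x_rx'_r/r)$. By [Ok], after normalization they make $\{\lambda_i-i+\frac12\}$ a determinantal process. Its kernel at $(a,b)$ is the coefficient of $Z^aW^{-b}$ in

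$$\frac{\sqrt{ZW}}{Z-W}\exp\sum_{r\ge1}\frac{x_r(Z^r-W^r)-x_r'(Z^{-r}-W^{-r})}{r},\qquad |W|<|Z|.$$

Sum the $k$-point function over positions larger than $N$, symmetrize in the $W_i$, and use

$$\mathbb E\exp\sum_r\frac{x_rx'_r+a_rx_r-b_rx_r'}{r}=I_\infty\exp\Big(-\sum_r\frac{\gamma_ra_rb_r}r\Big).$$

This expresses $G_k$ as the constant term of

$$\frac{(-1)^k}{k!^2}\prod_i\Big(\frac{W_i}{Z_i}\Big)^N\det\Big[\frac{\sqrt{Z_iW_l}}{Z_i-W_l}\Big]^2\exp\Big(-\sum_r\frac{\gamma_r}{r}\sum_{i,l}(Z_i^r-W_i^r)(Z_l^{-r}-W_l^{-r})\Big).$$

By Cauchy's determinant formula this is $\mathcal K_k$, with $Z_i=e(z_i)$ and $W_i=e(w_i)$. The right side of (3.1) is holomorphic in the stated polydisc, so its Taylor series converges there. ∎

### 3.2. Restriction to the slice

Assume (1.2) for the rest of Sections 3 and 4. Then

$$1+\gamma_k=\frac{(1+y^k)(1-p^k)}{(1-s_1^k)(1-s_2^k)},\tag{3.2}$$

and the factor $1-y^k$ has disappeared from the denominator. Write

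$$K(u)=\frac{K_1(u)}{4\sin^2(\pi u)\,(1-ye(u))(1-ye(-u))}.\tag{3.3}$$

**Lemma 3.2.** *Let $0<b\le1$, $|y|<1$ and $|s_1|,|s_2|,|p|\le e^{-b}$. Then $K_1$ is holomorphic and nonzero for $2\pi|\operatorname{Im}u|<b$. For $2\pi|\operatorname{Im}u|\le b/2$ we have $|K_1(u)|^{\pm1}\le e^{C/b^2}$, and also $|\kappa|\le e^{C/b^2}$. If moreover $|y|\le e^{-b^2}$, then $|G_k|\le e^{Ck^2/b^2}$.*

*Proof.* We have $\log K_1(u)=\sum_k2k^{-1}(\gamma_k-y^k)\cos2\pi ku$. By (3.2),

$$|\gamma_k-y^k|\le8e^{-kb}(1-e^{-kb})^{-2}.$$

This gives the claims on $K_1$ and $\kappa$. For the last claim take $2\pi h=b^2/2$ in (3.1). Each factor $K^{\pm1}$ occurring there is then at most $Cb^{-C}e^{C/b^2}$ in modulus. ∎

Now set

$$s_1=e(\sigma),\qquad s_2=e(\tau),\qquad y=e(\Delta),$$

with $\Delta$ in the rectangle

$$\mathcal D=\{|\operatorname{Re}\Delta-\tfrac13|\le\tfrac1{30},\ \ t^2\le\operatorname{Im}\Delta\le t/20\}.$$

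The first part of Lemma 3.2 applies with $b=\pi t$. In the strip $|\operatorname{Im}u|<t/2$, modulo $1$, the even function $K$ therefore has a double pole at $0$, simple poles at $\pm\Delta$, and no other poles or zeros. Define

$$L(u)=\frac{K(u)}{K(u-\Delta)},\qquad W(u)=\frac{K(u+\Delta)K(u-\Delta)}{K(u)^2},\qquad \nu=\kappa^2\lim_{u\to\Delta}(1-e(\Delta-u))K(u).$$

For $|\operatorname{Im}u|\le t/4$, the poles of $L$ are $0,-\Delta$, the zeros of $L$ are $\Delta,2\Delta$, and the poles of $W$ are $\pm\Delta,\pm2\Delta$. Since $K(u)\sim\kappa^{-2}/(4\pi^2u^2)$ at $0$,

$$\nu^2=\lim_{u\to0}\frac{W(u)}{4\pi^2u^2}.\tag{3.4}$$

A *field of order $j$* is a function

$$g_{z,w}(u)=\prod_{i=1}^j\frac{L(w_i-u)}{L(z_i-u)},\qquad z\in\mathbb T^j,\quad w\in(\mathbb T+it/4)^j.$$

By (3.3) and Lemma 3.2, for such $z,w$ and real $u$,

$$|g_{z,w}(u)|\le e^{Cj/t^2},\qquad|\mathcal K_j(z,w)|\le e^{-\pi tNj/2+Cj^2/t^2}.\tag{3.5}$$

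**Proposition 3.3.** *For $\Delta\in\mathcal D$,*

$$G_k=\sum_{m+j=k}y^{mN}\int_{\mathbb T^j}dz\int_{(\mathbb T+it/4)^j}dw\ \mathcal K_j(z,w)\ \frac{\nu^m}{m!}\int_{\mathbb T^m}\prod_{a<b}W(u_a-u_b)\prod_ag_{z,w}(u_a)\,du .$$

*Proof.* Start from (3.1) with $0<h<\operatorname{Im}\Delta$. Fix distinct $z_1,\dots,z_k$ and move the contours of $w_1,\dots,w_k$ to $\mathbb T+it/4$, one at a time. The factors $1/K(w_i-w_l)$ have no poles in this range. So the only poles met are the simple poles $w_i=z_l+\Delta$.

After such a residue is taken, any other variable $w'$ interacts with the pair $(z_l,z_l+\Delta)$ through $L(w'-z_l)$. This has no pole for $0<\operatorname{Im}w'\le t/4$, so each $z_l$ is used at most once.

A pair $(u,u+\Delta)$, together with one factor $\kappa^2$, contributes $y^N\nu$. It interacts with an unpaired $z'$ through $1/L(z'-u)$, and with another pair $(u',u'+\Delta)$ through $W(u-u')$. There are $\binom km^2m!$ ways to form $m$ pairs, and $\binom km^2m!/k!^2=1/(m!\,j!^2)$. ∎

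## 4. Asymptotics

All estimates in this section hold for sufficiently small $t$, uniformly in $\Delta\in\mathcal D$ and in the number of integration variables. Put

$$A(\Delta)=\frac{\pi}{t^2}\,\Delta(\Delta-\sigma-\tau)(1-2\Delta),\qquad \widehat W=e^{-2A}W,\qquad\hat\nu=e^{-A}\nu,\qquad\delta=\frac1{100},$$

and

$$J_m[g]=\frac{\hat\nu^m}{m!}\int_{\mathbb T^m}\prod_{a<b}\widehat W(u_a-u_b)\prod_ag(u_a)\,du .$$

The inner integral in Proposition 3.3, with its prefactor $\nu^m/m!$, equals $e^{m^2A}J_m[g_{z,w}]$. We write $\omega$ for constants of modulus one. They may depend on $t$ and on the dimension, but not on $\Delta$ or on the integration variables.

### 4.1. The pair interaction

Comparing logarithmic series and using (3.2) gives $K(u)=\Gamma(\pm u)\Gamma(\Delta\pm u)$. By the reflection identity,

$$W(u)=\frac{\prod_{a=1}^3\Gamma(\Delta_a\pm u)}{\Gamma(\pm u)},\qquad(\Delta_1,\Delta_2,\Delta_3)=(-\Delta,\ \sigma+\tau-\Delta,\ 2\Delta-1).\tag{4.1}$$

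Note that $\sum_a\Delta_a=\sigma+\tau-1$ and $A=-\pi i\Delta_1\Delta_2\Delta_3/\sigma\tau$.

**Lemma 4.1.** *There are coefficients with $|\alpha_k^\sigma|,|\alpha_k^\tau|\le e^{-k/2t}$ such that, for complex $|u|\le4\delta$,*

$$\widehat W(u)=\omega\,e^{-\pi u^2/t^2}\prod_{\varsigma\in\{\sigma,\tau\}}2\sin\frac{\pi u}{\varsigma}\ \exp\Big(\sum_{k\ge1}\frac{2\alpha^\varsigma_k}{k}\cos\frac{2\pi ku}{\varsigma}\Big).$$

*Moreover $\hat\nu=\omega\,t^{-1}\exp\sum_k(\alpha_k^\sigma+\alpha_k^\tau)/k$.*

*Proof.* Apply (2.2) to the numerator of (4.1), and (2.1) to $1/\Gamma(\pm u)=\theta(u;\sigma)\theta(-u;\tau)$. Direct expansion gives

$$\sum_a\big(\Omega(\Delta_a+u)+\Omega(\Delta_a-u)\big)=\frac{2\Delta_1\Delta_2\Delta_3-(\sigma+\tau-1)u^2}{\sigma\tau}+\frac{3+\sqrt3-\sigma-\tau-\sigma^{-1}-\tau^{-1}}{6}.$$

The two theta functions contribute

$$-4\sin\frac{\pi u}\sigma\sin\frac{\pi u}\tau\ \exp\Big(-\pi i\Big[\frac{(\sigma+\tau)u^2}{\sigma\tau}+\frac{\sigma+\tau+\sigma^{-1}+\tau^{-1}}6\Big]\Big)$$

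times infinite products. Together these give $e^{2A}$, the Gaussian, the sines, and $\omega=-e^{-\pi i(3+\sqrt3)/6}$.

The remaining factors have the form $[(1-\zeta e(u/\varsigma))(1-\zeta e(-u/\varsigma))]^{\pm1}$ with $\varsigma\in\{\sigma,\tau\}$. Each $\Delta_a$ is within $Ct$ of $[-\frac25,-\frac4{15}]$. Hence the sum of $|\zeta|$ over all these factors is at most $Ce^{-4\pi/15t}\le e^{-1/2t}$. Taking logarithms gives the series, which converge because $8\pi\delta<\frac12$.

The formula for $\hat\nu$ follows from (3.4). The sign of the square root is constant on $\mathcal D$ by continuity. ∎

**Lemma 4.2.** *For real $x$,*

$$|\widehat W(x)|\le\exp\big(-\|x\|^2/t^2+C/t\big).$$

*The same bound holds for $|P(u)\widehat W(u)|$ on $|u-x|<12t$, with a polynomial $P$ as in Lemma 2.1.*

*Proof.* Let $h_1=h_2=\operatorname{Re}\Delta$ and $h_3=1-2\operatorname{Re}\Delta$. These lie in $[\frac4{15},\frac25]$ and sum to $1$. For $|x|\le\frac12$,

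$$\frac13\sum_a\big(\mathsf B(h_a+x)+\mathsf B(h_a-x)\big)=2h_1h_2h_3-x^2+\sum_a(|x|-h_a)_+^2\le2h_1h_2h_3-\frac{x^2}3,$$

because $(|x|-h_a)_+\le\frac7{15}|x|$. Also $\operatorname{Re}A=\pi h_1h_2h_3/t^2+O(1/t)$. Lemma 2.1 applied to (4.1) now gives the bound for $P\widehat W$.

The function $\widehat W$ is holomorphic for $|\operatorname{Im}u|<t^2$. Choose a circle about $x$, with radius between $t^2/4$ and $t^2/2$, at distance at least $ct^2$ from the roots of $P$. The maximum principle removes $P$ at the cost of a factor $t^{-C}\le e^{C/t}$. ∎

### 4.2. The cluster integral

In this subsection and the next, $n$ denotes the number of variables in the cluster. Let $\rho_j=\frac{n+1}2-j$, and for $\varsigma\in\{\sigma,\tau\}$ put

$$\mathcal A_\varsigma(u)=\det[e(\rho_ju_i/\varsigma)]_{i,j=1}^n\ \exp\Big(\sum_{k\ge1}\frac{\alpha_k^\varsigma}{k}\sum_{i,j}e\big(k(u_i-u_j)/\varsigma\big)\Big).$$

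By Lemma 4.1 and the Vandermonde formula, on $[-\delta,\delta]^n$ we have

$$\hat\nu^n\prod_{a<b}\widehat W(u_a-u_b)=\omega\,t^{-n}\,e^{\pi(\sum u_a)^2/t^2}\,e^{-\pi n\sum u_a^2/t^2}\,\mathcal A_\sigma(u)\mathcal A_\tau(u).\tag{4.2}$$

**Lemma 4.3.** *On $[-\delta,\delta]^n$,*

$$\mathcal A_\varsigma(u)=\sum_\lambda a^\varsigma_\lambda\det[e((\rho_j+\lambda_j)u_i/\varsigma)],$$

*where $\lambda$ runs over weakly decreasing integer vectors with sum zero. Writing $|\lambda|_1=\sum|\lambda_j|$, we have*

$$|a_0^\varsigma-1|+\sum_{\lambda\ne0}|a^\varsigma_\lambda|\,e^{|\lambda|_1/5t}\le Ce^{-1/10t}.$$

*Proof.* First let the $e(u_i/\varsigma)$ be the eigenvalues of a unitary matrix. In terms of power sums, the exponential in $\mathcal A_\varsigma$ is $\sum_\mu\alpha^\varsigma_\mu|p_\mu|^2/z_\mu$.

For $\mu\vdash d$, the function $|p_\mu|^2$ is a combination of irreducible characters of $U(n)$ whose highest weights have sum zero and $|\lambda|_1\le2d$. There are at most $4^d$ such weights. Also

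$$\int_{U(n)}|p_\mu|^4=\int_{U(n)}|p_{\mu\cup\mu}|^2\le z_{\mu\cup\mu}\le4^dz_\mu^2 .$$

By Cauchy–Schwarz, the coefficients of $|p_\mu|^2/z_\mu$ have absolute sum at most $4^d$. There are at most $2^d$ partitions of $d$. So the quantity to be bounded is at most $\sum_{d\ge1}(8e^{2/5t-1/2t})^d$.

Weyl's character formula gives the expansion. Both sides are holomorphic for $|u_i|<2\delta$, since $4\pi\delta<\frac15$, so it holds throughout that polydisc. ∎

Let $\mathcal R=\{|\operatorname{Re}u|\le10t,\ |\operatorname{Im}u|\le t\}$. For real $s$ define

$$X_n[f](s)=\frac1{n!\,t^n}\int_{u\in[-\delta,\delta]^n,\ \sum u_a=s}e^{-\pi n\sum u_a^2/t^2}\mathcal A_\sigma(u)\mathcal A_\tau(u)\prod_af(u_a)\ du_1\cdots du_{n-1}.$$

**Proposition 4.4.** *Let $n\ge2$, and let $f$ be holomorphic near $\mathcal R\cup[-\delta,\delta]$. Suppose that $|f|\le B$ on $\mathcal R$ and $|f(u)|\le Be^{nu^2/t^2}$ on $[-\delta,\delta]$. Then for all $s$,*

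$$|X_n[f](s)|\le(CB)^n/t.$$

*Moreover $t\,X_n[1](0)=\omega+O(e^{-c/t}+e^{-n})$.*

*Proof.* The function $X_n[f]$ is continuous. By Lemma 4.3, Andréief's identity and Fourier inversion,

$$X_n[f](s)=t^{-n}\sum_{\lambda,\mu}a_\lambda^\sigma a_\mu^\tau\int_{\mathbb R}e(-\xi s)\det[g_{ij}(\xi)]\,d\xi,\tag{4.3}$$

where

$$g_{ij}(\xi)=\int_{-\delta}^{\delta}f(u)\,e^{-\pi nu^2/t^2}\,e\Big(u\Big(\frac{\rho_i+\lambda_i}\sigma+\frac{\rho_j+\mu_j}\tau+\xi\Big)\Big)du.$$

The bounds below show that (4.3) converges absolutely.

**Step 1.** We choose contours. Put $c_{ij}=(\rho_i\tau+\rho_j\sigma)/n$, so that $|c_{ij}|\le t$. The integrand of $g_{ij}$ equals

$$e^{\pi nc_{ij}^2/t^2}\cdot f(u)\,e^{-\pi n(u-c_{ij})^2/t^2}\cdot e(\xi u)\cdot e\big(u(\lambda_i/\sigma+\mu_j/\tau)\big).$$

The first factor has modulus $e^{\pi(\rho_i^2-\rho_j^2)/2n}\le e^{\pi n/8}$. For $|u|\le\delta$, the last factor has modulus at most $E_{ij}=e^{(|\lambda_i|+|\mu_j|)/10t}$. Set $E=e^{(|\lambda|_1+|\mu|_1)/10t}$.

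For $|h|\le t$, replace $[-10t,10t]$ by the horizontal segment at height $h$ and two vertical segments. Off the horizontal segment, $|\operatorname{Re}u|\ge10t$ and $\operatorname{Re}(u-c_{ij})^2\ge\frac34(\operatorname{Re}u)^2$. The integral of $|f(u)e^{-\pi n(u-c_{ij})^2/t^2}|$ over that part of the contour is therefore at most $CBte^{-100n}$.

**Step 2.** Suppose $|\xi|\le3n/t$, and take $h=\operatorname{Im}c_{ij}$. Then $|e(\xi(u-c_{ij}))|$ equals $1$ on the horizontal segment and is at most $e^{19n}$ elsewhere. Hence

$$|g_{ij}(\xi)|\le CBt\,n^{-1/2}E_{ij}\,r_{ij},\qquad r_{ij}=\big|e^{\pi nc_{ij}^2/t^2}e(\xi c_{ij})\big|.\tag{4.4}$$

We can write $r_{ij}=r_ir_j'$ with $\prod_ir_ir_i'=1$, since $\sum\rho_i=0$. Hadamard's inequality gives $|\det g|\le(CBt)^nE$.

**Step 3.** Suppose $|\xi|>3n/t$, and take $h=t\operatorname{sgn}\xi$. Then $|e(\xi u)|\le1$ on the whole contour. On the horizontal segment $|e(\xi u)|\le e^{-6\pi n}$, while the Gaussian is at most $e^{4\pi n}$. Thus $|g_{ij}(\xi)|\le CBte^{-5n}E_{ij}$.

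By Plancherel's theorem, $\int|g_{ij}|^2d\xi\le B^2E_{ij}^2\,t\,e^{Cn}$. In Hadamard's inequality, use this bound for two rows and the pointwise bound for the others. We get

$$\int_{|\xi|>3n/t}|\det g|\,d\xi\le(CBt)^ne^{-4n^2}E/t.\tag{4.5}$$

Step 2, (4.5) and Lemma 4.3 prove the first assertion.

**Step 4.** Let $f=1$ and $s=0$. The range $|\xi|>3n/t$ contributes $O(e^{-n})$ to $tX_n$, by (4.5). The terms with $|\lambda|_1>n$ or $|\mu|_1>n$ contribute at most $C^ne^{-n/10t}$, by Step 2 and Lemma 4.3.

In the other terms, let $g_{ij}^\infty$ be the integral defining $g_{ij}$ extended over $\mathbb R$. For $|\xi|\le3n/t$,

$$|g_{ij}-g_{ij}^\infty|\le r_{ij}e^{19n}\int_{|u|>\delta}e^{-nu^2/t^2+4\pi n|u|/t}du\le t\,n^{-1/2}e^{-cn/t^2}r_{ij}.$$

Replace rows one at a time, using (4.4) and Hadamard's inequality. Passing from $g$ to $g^\infty$ changes $tX_n$ by at most $C^ne^{-cn/t^2}$. The Gaussian integrals give

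$$\det g^\infty=t^ne^{-\pi t^2\xi^2}\exp\Big(\frac{\pi i}{n}\Big[\frac\tau\sigma|\rho+\lambda|^2+\frac\sigma\tau|\rho+\mu|^2\Big]\Big)\det\Big[\frac{e((\rho_i+\lambda_i)(\rho_j+\mu_j)/n)}{\sqrt n}\Big],$$

where $|\cdot|$ is the Euclidean norm. The terms linear in $\xi$ have cancelled because $\rho,\lambda,\mu$ each sum to zero.

For $\lambda=\mu=0$ the last matrix is unitary. The exponential preceding it has modulus one, since $\sigma/\tau+\tau/\sigma$ is real. This term contributes $\omega+O(e^{-c/t}+e^{-n})$ to $tX_n$.

For the remaining $\lambda,\mu$, the determinant has modulus at most $1$ and the exponential has modulus at most $e^{\pi(|\lambda|_1+|\mu|_1)}$. By Lemma 4.3 they contribute $O(e^{-c/t})$. ∎

### 4.3. The full integral

**Proposition 4.5.** *For all $m\ge1$,*

$$J_m[1]=\frac mt\big(\omega+O(e^{-c/t}+e^{-m})\big).$$

*If $g$ is a field of order $j\ge1$, then $|J_m[g]|\le e^{Cjm/t^2}$ for all $m\ge0$.*

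*Proof.* The cases $m\le1$ follow from Lemma 4.1 and (3.5), so let $m\ge2$. Regard $g=1$ as the field of order $j=0$. Let $c_*\le\frac1{10}$ be a small absolute constant, to be fixed in Step 4.

If $j\ge c_*m$, the claim follows by taking absolute values and using Lemma 4.2 and (3.5). Assume from now on that $j<c_*m$.

**Step 1.** We center the configuration. Let

$$V=\Big\{v\in\mathbb R^m:\ \sum v_a=0,\quad\sum v_a^2\le\sum\|v_a-s\|^2\ \text{ for all }s\in\mathbb R\Big\}.$$

This is the Voronoi cell of the orthogonal projection of $\mathbb Z^m$ onto the hyperplane $\sum v_a=0$. It lies in $[-\frac12,\frac12]^m$, and

$$\int_{\mathbb T^m}F(u)\,du=m\int_0^1ds\int_VF(v_1+s,\dots,v_m+s)\,dv_1\cdots dv_{m-1}.$$

A real translate of a field is a field of the same order. So it suffices to treat the inner integral at $s=0$.

Call $v_a$ an *outlier* if $|v_a|>\delta$, and let $k$ be the number of outliers. Using the defining inequality of $V$ with $s=v_b$ and summing over $b$ gives

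$$\sum_{a<b}\|v_a-v_b\|^2\ge\frac m2\sum_av_a^2\ge\frac{mk\delta^2}{2}.$$

By Lemma 4.2, the region $k\ge c_*m$ contributes at most

$$\exp\big(-c_*\delta^2m^2/2t^2+Cm^2/t+Cjm/t^2\big).\tag{4.6}$$

**Step 2.** Suppose $k<c_*m$. We claim that, for $v\in[-\frac12,\frac12]^m$ with sum zero, membership in $V$ depends only on the outliers.

If $\|s\|\ge\frac14$, the defining inequality is automatic, because

$$(m-k)(\tfrac14-\delta)^2>m\delta^2+k/4 .$$

If $|s|\le\frac14$, label the outliers $v_1,\dots,v_k$. The other coordinates sum to $-\sum_{l\le k}v_l$, so the inequality reads

$$(m-k)s^2+2s\sum_{l\le k}v_l+\sum_{l\le k}\big(\|v_l-s\|^2-v_l^2\big)\ge0.$$

This proves the claim. For fixed admissible outliers, the other $m-k$ variables, which we call $u_a$, therefore range over the whole section of $[-\delta,\delta]^{m-k}$ with prescribed sum.

When $k=j=0$ the contribution is $\omega\,mX_m[1](0)$, by (4.2). Proposition 4.4 shows that this is the stated main term.

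**Step 3.** Let $k+j\ge1$. Then $m>1/c_*$. For fixed outliers, each $u_a$ carries the weight

$$f_0(u)=g(u)\prod_{l\le k}\widehat W(u-v_l).$$

This may have poles in $\mathcal R$, which we now remove. By Lemmas 2.1 and 4.2 there is a monic polynomial $P$ of degree $r\le C(k+j)$, with roots of size $O(t)$, such that $Pf_0$ is holomorphic near $\mathcal R$ and

$$|Pf_0|\le\exp(-k\delta^2/t^2+Ck/t+Cj/t^2)\qquad\text{on }\mathcal R.$$

On $[-\delta,\delta]$ we have $|P|\le1$ and $\|u-v_l\|^2\ge\delta^2/2-u^2$. So there

$$|Pf_0(u)|\le\exp(-k\delta^2/2t^2+ku^2/t^2+Ck/t+Cj/t^2).$$

Put $n=m-k-r$. For small $c_*$ we have $n\ge m/2\ge\max(k,2)$. Insert into the integral the identity

$$1=\sum_{|S|=r}\frac{\prod_{a\notin S}P(u_a)}{\prod_{a\notin S,\,b\in S}(u_a-u_b)},$$

where $S$ runs over subsets of the $m-k$ indices. To prove this identity, write the Vandermonde determinant in the basis $1,u,\dots,u^{r-1},P,uP,\dots,u^{n-1}P$ and expand along the first $r$ rows.

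By symmetry, all $S$ contribute equally. The choices of the outliers and of $S$ turn the prefactor $1/m!$ into $1/(k!\,r!\,n!)$. Fix also the variables $u_b$ with $b\in S$. Each of the remaining $n$ variables then carries the weight

$$f(u)=P(u)f_0(u)\prod_{b\in S}\frac{\widehat W(u-u_b)}{u-u_b}.$$

By Lemma 4.1, each factor in the last product is holomorphic and bounded by $e^{C/t}$ on $\mathcal R\cup[-\delta,\delta]$. Thus $f$ satisfies the hypotheses of Proposition 4.4 with

$$B=\exp(-k\delta^2/2t^2+Ck/t+Cj/t^2).$$

**Step 4.** The sum $s$ of the remaining $n$ variables is determined by the $k+r$ fixed ones, and $|s|\le(k+r)/2$. By (4.2), the integral over these $n$ variables, with the factor $\hat\nu^n/n!$, equals

$$\omega\,e^{\pi s^2/t^2}X_n[f](s).$$

The factor $e^{\pi s^2/t^2}$ and all factors involving only the fixed variables have product at most $e^{C(k+j)^2/t^2}$. The fixed variables range over a set of measure at most one. By Proposition 4.4, configurations with $k$ outliers contribute at most

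$$m\,e^{C(k+j)^2/t^2}\,\frac{(CB)^n}{t}\le\exp\Big(-\frac{\delta^2km}{4t^2}+\frac{Cc_*m(k+j)}{t^2}+\frac{Cm(k+j)}{t}+\frac{Cjm}{t^2}\Big).$$

The constants $C$ here do not depend on $c_*$. Fix $c_*$ small, and then take $t$ small. The bound becomes $\exp(-ckm/t^2+Cjm/t^2)$. Summing over $k$ and adding (4.6) proves both assertions. ∎

Define

$$H_\ell(\Delta)=2\pi i\,\ell N\Delta+\ell^2A(\Delta).$$

**Corollary 4.6.** *There is an absolute $c_1>0$ such that, if $1\le M\le c_1t^3N$, then on $\mathcal D$*

$$\sum_{k\le M}G_k=\sum_{\ell=0}^Me^{H_\ell(\Delta)}b_\ell(\Delta).$$

*The functions $b_\ell$ are holomorphic near $\mathcal D$. They satisfy $|b_0|\le2$ and, for $\ell\ge1$,*

$$b_\ell=\frac\ell t\big(\omega+O(e^{-c/t}+e^{-\ell})\big).$$

*Proof.* In Proposition 3.3, collect the terms with $\ell$ pairs. By (3.5) and Proposition 4.5,

$$|b_\ell-J_\ell[1]|\le\sum_{j\ge1}\exp\big(-j(\pi tN/2-CM/t^2)\big)\le e^{-tN}$$

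when $c_1$ is small. Since $tN\ge1/(c_1t^2)$, this is absorbed in the error term. ∎

## 5. Growth of the coefficients

### 5.1. Upper bounds

Let $N\le n\le N^2$. By Proposition 3.1, $I_N$ agrees with $I_\infty\sum_{k\le n/N}G_k$ up to level $n$. On the slice, it agrees with it up to degree $n$.

For Theorem 1.3, apply Cauchy's estimate on the torus $|y|=|s_1|=|s_2|=e^{-b}$, with $b=(n/N^2)^{1/3}$. There $|I_\infty|\le e^{C/b}$. Lemma 3.2 gives

$$\log D_N^{\rm sl}(n)\le\frac Cb+\frac{Cn^2}{N^2b^2}+nb\le C\frac{n^{4/3}}{N^{2/3}}.$$

For Theorem 1.1, use the torus $|y_a|=e^{-2b}$, $|p|=|q|=e^{-3b}$, $y_1y_2y_3=pq$, with $b=(n/N^2)^{1/4}$. Again $|I_\infty|\le e^{C/b}$, and now $|\gamma_k|\le Ce^{-2kb}(1-e^{-2kb})^{-3}$. Taking $2\pi h=b$ in (3.1) gives $|G_k|\le e^{Ck^2/b^3}$. Hence

$$\log D_N(n)\le\frac Cb+\frac{Cn^2}{N^2b^3}+nb\le C\frac{n^{5/4}}{N^{1/2}}.$$

### 5.2. Lower bounds

*Proof of the lower bound in Theorem 1.3.* We apply a linear functional to the truncated expansion. We bound the result from below using Corollary 4.6, and from above in terms of the coefficients.

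We use absolute constants $\vartheta\le1$ and $\eta\le\min(\vartheta/2,c_1/3)$, fixed in Step 3. Set

$$m=\Big\lfloor\frac n{3N}\Big\rfloor,\qquad t=\Big(\frac m{\eta N}\Big)^{1/3},\qquad\Sigma^2=\vartheta t^2N^2,\qquad\Phi=\sum_{k\le3m}G_k .$$

By choosing the constants in the hypothesis $CN\le n\le cN^2$, we may take $m$ as large and $t$ as small as we wish in terms of $\eta,\vartheta$. The constants $c,C$ in Steps 1–3 do not depend on $\eta,\vartheta$. Since $\eta^2\le\vartheta$,

$$m^2\le t^4\Sigma^2.\tag{5.1}$$

For $t^2\le\beta\le t/20$ we have $\operatorname{Re}A(\frac13+i\beta)=\frac{\pi}{27t^2}(1+O(t))$. By the intermediate value theorem there is $\beta\in[\eta t/28,\eta t/26]$ such that

$$\pi N\beta=ma,\qquad\text{where }a=\operatorname{Re}A(\Delta_0),\quad\Delta_0=\tfrac13+i\beta.$$

With this choice,

$$\operatorname{Re}H_\ell(\Delta_0)=-am^2+a(\ell-m)^2.\tag{5.2}$$

Keep $s_1=e(\sigma)$ and $s_2=e(\tau)$, regard $\Phi$ as a function of $\Delta$, and define

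$$\Lambda(\Phi)=\int_{\mathbb R}e^{-\Sigma^2x^2-H_m'(\Delta_0)x}\,\Phi(\Delta_0+x)\,dx.$$

**Step 1.** We show that

$$|\Lambda(\Phi)|\ge\frac{\sqrt\pi}{\Sigma}\,e^{-am^2}.\tag{5.3}$$

All contributions in this step are divided by $e^{H_m(\Delta_0)}$. Lemma 3.2 with $b=t$ gives $|\Phi(\Delta_0+x)|\le e^{Cm^2/t^2}$ for real $x$. Also $|A'|,|A''|\le C/t^2$ on $\mathcal D$. By (5.1), the range $|x|>\frac1{30}$ contributes $O(e^{-c\Sigma^2})$.

On $|x|\le\frac1{30}$, apply Corollary 4.6 with $M=3m$. The term with $\ell=m+k$ is $\int e^{\Psi_k(x)}b_\ell(\Delta_0+x)\,dx$, where

$$\Psi_k(x)=-\Sigma^2x^2+H_\ell(\Delta_0+x)-H_m(\Delta_0)-H_m'(\Delta_0)x .$$

For complex $x$ with $\Delta_0+x\in\mathcal D$, Taylor's formula gives

$$\Psi_k(x)=-\Sigma^2x^2+(H_\ell-H_m)(\Delta_0)+2\pi ikNx+O\Big(\frac{|k|m|x|+m^2|x|^2}{t^2}\Big).$$

By (5.1), the error term is $O(k^2/t+t\Sigma^2|x|^2)$.

For $k=0$ the integral therefore equals

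$$\frac mt\cdot\frac{\sqrt\pi}\Sigma\,\big(\omega+O(t+e^{-m})\big).$$

For $k\ne0$, move the contour to

$$\operatorname{Im}x=h_k:=\frac{3\beta k}{4m}=\frac{3ak}{4\pi N}.$$

Since $-m\le k\le2m$, we have $\beta+h_k\in[\beta/4,5\beta/2]$, so we stay in $\mathcal D$. On the two vertical sides, $\operatorname{Re}\Psi_k\le-c\Sigma^2$. On the horizontal side, (5.2) gives

$$\operatorname{Re}\Psi_k\le-\tfrac12\Sigma^2(\operatorname{Re}x)^2+2\Sigma^2h_k^2+ak^2-\tfrac32ak^2+Ck^2/t.$$

For small $t$ we have $\frac19\le t^2a\le\frac18$, and hence $2\Sigma^2h_k^2\le ak^2/50$. Thus

$$\operatorname{Re}\Psi_k\le-\tfrac12\Sigma^2(\operatorname{Re}x)^2-ak^2/3 .$$

Since $|b_\ell|\le Cm/t$, the terms with $k\ne0$ total at most

$$\frac{Cm}{t}\Big(\frac{e^{-a/3}}{\Sigma}+me^{-c\Sigma^2}\Big).$$

For small $t$ and large $m$ the term $k=0$ dominates, and (5.3) follows.

**Step 2.** Expand

$$\Phi=\sum_d\varphi(d)\,y^{d_0}s_1^{d_1}s_2^{d_2},$$

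where $d_1,d_2\ge0$, and put $D=d_0-mN$. The series converges absolutely, and

$$\Lambda(y^{d_0})=\frac{\sqrt\pi}\Sigma\,e(d_0\Delta_0)\exp\frac{(2\pi iD-m^2A'(\Delta_0))^2}{4\Sigma^2}.$$

By (5.1), the real part of the last exponent is at most $-\pi^2D^2/2\Sigma^2+Cm^2$. We also have $|e(d_0\Delta_0)|=e^{-2am^2-2\pi\beta D}$, and

$$2\pi\beta|D|\le\frac{D^2}{\Sigma^2}+\pi^2\beta^2\Sigma^2\le\frac{D^2}{\Sigma^2}+\frac{am^2}8.\tag{5.4}$$

It follows that

$$|\Lambda(y^{d_0})|\le\frac{\sqrt\pi}{\Sigma}\exp\Big(-\frac74am^2-\frac{3D^2}{\Sigma^2}\Big).$$

Comparing with (5.3),

$$\sum_d|\varphi(d)|\,|s_1^{d_1}s_2^{d_2}|\,e^{-3D^2/\Sigma^2}\ge e^{3am^2/4}.\tag{5.5}$$

**Step 3.** We discard the monomials of high degree from (5.5). Apply Cauchy's estimate on the torus with radii $e^{-2\pi\beta},|s_1|^{1/2},|s_2|^{1/2}$. There $|\Phi|\le e^{Cm^2/t^2}$, by Lemma 3.2 with $b=t$. Using (5.4), each summand of (5.5) is at most

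$$\exp\Big(\frac{C_1m^2}{t^2}-\frac{2D^2}{\Sigma^2}-\frac{\pi t}2(d_1+d_2)\Big),$$

where $C_1$ does not depend on $\eta,\vartheta$.

A monomial of degree greater than $3mN$ has $D>mN$ or $d_1+d_2>mN$. We have

$$\frac{m^2N^2}{\Sigma^2}=\frac{m^2}{\vartheta t^2},\qquad tmN=\frac{m^2}{\eta t^2}.$$

So these monomials contribute at most

$$\frac{C\Sigma}{t^2}\,e^{C_1m^2/t^2}\Big(e^{-m^2/\vartheta t^2}+e^{-\pi m^2/4\eta t^2}\Big).$$

Fix $\vartheta=1/(C_1+1)$ and $\eta=\min(\vartheta/2,c_1/3)$. Since $\Sigma\le m/(\eta t^2)$, this contribution is less than $1$ for small $t$. Therefore

$$\sum_{d_0+d_1+d_2\le3mN}|\varphi(d)|\ge\tfrac12e^{3am^2/4}.\tag{5.6}$$

**Step 4.** Up to degree $3mN\le n$, the series $\Phi$ agrees with $I_N/I_\infty$, by Proposition 3.1. On the slice,

$$\frac1{I_\infty}=\prod_{k\ge1}\frac{(1-s_1^k)(1-s_2^k)}{(1+y^k)(1-p^k)}.$$

Comparison with $\prod_k(1-x^k)^{-4}$ shows that its coefficients of degree at most $n$ have absolute sum at most $e^{C\sqrt n}$. Only polynomially many monomials of degree at most $n$ occur. So (5.6) gives

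$$\log D_N^{\rm sl}(n)\ge\tfrac34am^2-C\sqrt n .$$

Here $\sqrt n\le Cm\,\eta^{-1/2}t^{-3/2}$, which is negligible compared with $am^2\ge m^2/9t^2$ when $t$ is small. Finally,

$$\frac{m^2}{t^2}=\eta^{2/3}m^{4/3}N^{2/3}\ge c\,\frac{n^{4/3}}{N^{2/3}}.\qquad∎$$

*Proof of the lower bound in Theorem 1.1.* The level of a monomial is at most three times the degree of its restriction to the slice. Each coefficient on the slice of degree at most $n/3$ is thus a sum of at most $(n+1)^5$ coefficients of level at most $n$. Hence

$$D_N(n)\ge(n+1)^{-5}D_N^{\rm sl}(n/3).$$

The polynomial factor is negligible when $n/N$ is large, because $n^{4/3}N^{-2/3}=n^{2/3}(n/N)^{2/3}$. ∎

## 6. Comparison with conjectures on black hole entropy

A supersymmetric state carries charges $Z=(Q_1,Q_2,Q_3,J_1,J_2)$, any two of which have nonnegative sum. It contributes

$$\pm\,y_1^{Q_1}y_2^{Q_2}y_3^{Q_3}p^{J_1}q^{J_2}$$

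to the index. This monomial has level $2(Q_1+Q_2+Q_3)+3(J_1+J_2)$. It is constant along lines in the direction $(1,1,1,-1,-1)$, which are called *index lines*.

The charges of the known black holes [KLR] obey the same inequalities and lie on a hypersurface. On that hypersurface, their entropy satisfies (see [CKKN])

$$\frac{S_{\rm BH}^2}{4\pi^2}=Q_1Q_2+Q_2Q_3+Q_3Q_1-\frac{N^2}2(J_1+J_2)=\frac{Q_1Q_2Q_3+\frac{N^2}{2}J_1J_2}{\frac{N^2}2+Q_1+Q_2+Q_3}.\tag{6.1}$$

The following are the Dressed Concentration Conjecture and the Unobstructed Saddle Conjecture of [CJ+, §§1.2–1.3]. They are stated there at leading order in large $N$. We read this as equality up to $o(N^2)$ along any sequence of charges of size $O(N^2)$.

**Conjecture 6.1** ([CJ+]).

(i) *The logarithm of the number of supersymmetric states with charges $Z$ is the maximum of $S_{\rm BH}(Z')$ over known black holes with $Z'\le Z$ coordinatewise.*

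(ii) *The logarithm of the modulus of a coefficient of the index is the maximum, along the corresponding index line, of the logarithm of the number of supersymmetric states.*

Together these give the conjectured formula for the index.

**Lemma 6.2.** *A known black hole of level at most $n\le N^2$ has $S_{\rm BH}\le9n^{3/2}/N$.*

*Proof.* The inequalities on the charges give $J_1+J_2\ge0$ and $|Q_a|\le Q_1+Q_2+Q_3\le n/2$. Since $S_{\rm BH}^2\ge0$, the first expression in (6.1) gives $J_1+J_2\le3n^2/2N^2$. Hence $J_1J_2\le n^4/N^4$. The second expression then gives

$$\frac{S_{\rm BH}^2}{4\pi^2}\le\frac{n^3}{4N^2}+\frac{n^4}{N^4}\le\frac{2n^3}{N^2}.\qquad∎$$

*Proof of Corollary 1.2.* The level is increasing in each charge and constant on index lines. By Lemma 6.2, the conjectured formula therefore implies (1.1). Theorem 1.1 gives the lower bound $c\,\varepsilon^{4/3}$, which exceeds $9\varepsilon^{3/2}$ once $\varepsilon<(c/9)^6$. ∎

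**Remark 6.3.** The failure lies already in part (i). An index line of level at most $n$ contains $O(n)$ allowed charge vectors, and the coefficient is a signed count of the states on it. So some charge vector of level at most $\varepsilon N^2$ carries at least $\exp(c\,\varepsilon^{4/3}N^2)$ supersymmetric states. The authors of [CJ+] point out that (i) presupposes that there are no further families of supersymmetric black holes. Our theorem shows that the known families, with or without dressing, do not account for these states.

**Remark 6.4.** The proof suggests an interpretation, which we do not establish. By (4.1), the dominant term has the integrand of the index of a $U(m)$ theory on $m\asymp n/N$ coincident giant gravitons. It is evaluated in the regime which, for that theory, corresponds to a large black hole. One may therefore expect the missing states to be described by a supersymmetric black hole in the throat of a stack of giant gravitons.
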